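\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\reals}{{\mathbb{R}}}
\newcommand{\bfr}{{\mathbf{r}}}
\newcommand{\scriptt}{{\mathcal{T}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Ex}{{\mathbb{E}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Quasi-extremals for the sphere]{A short proof of Stovall's theorem on quasi-extremals for the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be convolution with surface measure on the unit sphere in $\reals^d$. Stovall proved that any two sets with $\langle T\chi_E,\chi_F\rangle \geq \eps(|E||F|)^{d/(d+1)}$ are comparable, with losses polynomial in $\eps$, to a pair from an explicit family. We give a short, self-contained proof of this theorem, including its sharp exponent $(d+1)/(d-1)$. After thickening the sphere by means of Plancherel's theorem, we locate one member of the pair by averaging a determinant, and the other by the mean value theorem.
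\end{abstract}

\maketitle

\section{Introduction}

Fix $d \geq 2$, let $\sigma$ be surface measure on the unit sphere $S^{d-1} \subset \reals^d$, and put
\[
  Tf(x) := \int_{S^{d-1}} f(x-\omega)\,d\sigma(\omega).
\]
For Borel sets $E,F$, the quantity $\scriptt(E,F) := \langle T\chi_E,\chi_F\rangle$ measures the unit distances between $E$ and $F$. It is symmetric in $E$ and $F$, and it is unchanged when the same isometry is applied to both. At the endpoint of its $L^p \to L^q$ range, $T$ obeys the classical estimate
\begin{equation}\label{rwt}
  \scriptt(E,F) \lesssim (|E||F|)^{d/(d+1)}.
\end{equation}
A pair of Borel sets of positive, finite measure is called {\it $\eps$-quasi-extremal} when
\[
  \scriptt(E,F) \geq \eps\,(|E||F|)^{d/(d+1)}.
\]
The structure of such pairs was described by Stovall \cite{Stovall}, following work of Christ \cite{QEx} on the paraboloid. The purpose of this article is to give a simpler proof of her main theorem.

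Apart from basic real analysis and Plancherel's theorem, the only result we use without proof is the decay estimate
\begin{equation}\label{decay}
  |\widehat{\sigma}(\xi)| \lesssim |\xi|^{-(d-1)/2}, \qquad \xi \neq 0,
\end{equation}
for which see \cite[Chapter VIII, \S3]{Stein}.

\subsection*{Notation}
We put $n := d-1$, write $x = (x',x_d) \in \reals^n \times \reals$, and let $e_1,\ldots,e_d$ be the standard basis. The open ball with center $x$ and radius $t$ is $B(x,t)$, and
\[
  S_t(y) := \{x \in \reals^d : \big||x-y|-1\big| < t\}
\]
is the $t$-neighborhood of the unit sphere centered at $y$. Both $X \lesssim Y$ and $X = O(Y)$ mean that $|X| \leq CY$ for a constant $C$ depending only on $d$, and $X \sim Y$ means $X \lesssim Y \lesssim X$. Lebesgue measure in any dimension is denoted by $|\cdot|$.

\section{Statement of results}

Call $\rho > 0$ and $\bfr = (r_1,\ldots,r_n)$ {\it admissible} if
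\begin{gather}
  \label{ordered} \rho \leq r_1 \leq \cdots \leq r_n \leq 1,\\
  \label{nondeg} r_1 \geq \rho^{1/2} r_n.
\end{gather}
To such radii one attaches the sets
\begin{align*}
  E(\bfr;\rho) &:= \{x \in S_\rho(-e_d) : x_d > -1, \ |x_i| < r_i \text{ for } 1 \leq i \leq n\},\\
  F(\bfr;\rho) &:= \{y \in S_\rho(0) : y_d < 0, \ |y_i| < \rho/r_i \text{ for } 1 \leq i \leq n\}.
\end{align*}
As in \cite{Stovall}, a {\it basic quasi-extremal pair} is the image of $(E(\bfr;\rho),F(\bfr;\rho))$, for some admissible radii, under an isometry of $\reals^d$. We will prove the following.

\begin{thm}[Stovall {\cite[Theorem 2.1]{Stovall}}]\label{main}
There are constants $C,A$, depending only on $d$, with the following property. If $\eps>0$ and $(E,F)$ is $\eps$-quasi-extremal, then some basic quasi-extremal pair $(\tilde E,\tilde F)$ satisfies
\[
  \scriptt(E \cap \tilde E, F \cap \tilde F) \geq C^{-1}\eps^{(d+1)/(d-1)}\,\scriptt(E,F)
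\]
and
\[
  |\tilde E| \leq C\eps^{-A}|E|, \qquad |\tilde F| \leq C\eps^{-A}|F|.
\]
\end{thm}

Our argument gives $A = 3(d+2)(d+1)^2/(d-1)$, which we have not tried to optimize. The exponent $(d+1)/(d-1)$ cannot be lowered. Indeed, if $E=F$ is a ball of large volume $N$, then $\scriptt(E,F) \sim N$ and one may take $\eps \sim N^{-(d-1)/(d+1)}$, while $\scriptt(\tilde E,\tilde F) \lesssim 1$ for every basic pair. In \cite{Stovall}, two variants of Theorem \ref{main} are deduced from it, one with smaller basic pairs and one for functions. We do not repeat those deductions.

\section{Some context}

The only earlier proof of Theorem \ref{main} known to us is the one in \cite{Stovall}. It is combinatorial and builds on the method of \cite{QEx}. One constructs a tower of parameter sets, approximates them by convex sets using an ``inflation'' bound and a stopping-time lemma, and proves a ``slicing'' bound to show that these convex sets are dual to one another. Condition \eqref{nondeg} has no counterpart for the paraboloid. In \cite{Stovall} it requires a separate argument by contradiction, with a second round of slicing and the construction of many disjoint subsets of $E$.

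We proceed differently. In \S\ref{sec:setup} we use \eqref{decay} to replace spheres by shells $S_\delta(y)$, so thick that on average a shell centered in $F$ contains a fraction $\eps^{O(1)}$ of the volume of $E$. In \S\ref{sec:E} we find a large piece $E_*$ of $E$ that lies in one shell and above a small box. In \S\ref{sec:F} we use one-variable calculus to locate the center of any shell that contains much of $E_*$. Thickening the sphere a second time shows that the other centers can be ignored. The first derivatives in \S\ref{sec:F} produce the dual radii $\rho/r_i$, and a single second derivative produces \eqref{nondeg}. So the tower, the stopping-time lemma, both slicing arguments and the disjointness argument are no longer needed.

The individual tools have precedents. The frequency splitting in Lemma \ref{thick} is the standard route to restricted weak type bounds, going back to Bourgain \cite{Bourgain}. Discarding points with few incidences is the first step of Christ's method of refinements \cite{CCC}. The Jacobian estimate in \S\ref{sec:E} is essentially that of Schlag \cite[\S2]{Schlag}, who used it to prove \eqref{rwt}. The idea of extracting a convex set from an upper bound on an averaged determinant is Christ's \cite{QEx}; see also Gressman \cite{Gressman}. We carry it out by a symmetry argument of a kind familiar in geometric probability. Finally, the use of divided differences in \S\ref{sec:F} is the usual proof of sublevel set estimates, as in \cite{CCW}.

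\section{Basic quasi-extremal pairs of sets}

The basic pairs are themselves quasi-extremal \cite[Proposition 4.1]{Stovall}, but this fact plays no role in Theorem \ref{main}. All we need is an upper bound for their size.

\begin{lem}\label{volume}
For admissible radii, $|E(\bfr;\rho)|\,|F(\bfr;\rho)| \lesssim \rho^{d+1}$.
\end{lem}

\begin{proof}
Given $b_1,\ldots,b_n>0$, let $Z := \{u \in \reals^d : |u_i| < b_i \text{ for } 1 \leq i \leq n\}$. It is enough to show that $|Z \cap S_\rho(0)| \lesssim \rho\, b_1\cdots b_n$, and this is obvious for $1/2 \leq \rho \leq 1$. For $\rho < 1/2$, let $U := \{\omega \in S^{d-1} : \omega/2 \in Z\}$. Since $Z$ is convex and contains $0$, every point of $Z \cap S_\rho(0)$ has its direction in $U$, and $t\omega \in Z$ whenever $\omega \in U$ and $0 \leq t \leq 1/2$. Polar coordinates give
\[
  |Z \cap S_\rho(0)| \lesssim \rho\,\sigma(U) \lesssim \rho\,|Z \cap B(0,1/2)| \lesssim \rho\, b_1\cdots b_n. \qedhere
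\]
\end{proof}

\section{Setup for the proof of the main theorem}\label{sec:setup}

\subsection{Thickening the sphere}

\begin{lem}\label{thick}
There is a constant $C_0 = C_0(d)$ such that, for all Borel sets $G,H$ of finite measure and all $t>0$,
\[
  \scriptt(G,H) \leq C_0\,t^{-1}\int_H |G \cap S_t(y)|\,dy + C_0\,t^{n/2}(|G||H|)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\psi$ be the uniform probability density on $B(0,1/d)$, and define $\phi$ by $1-\widehat\phi = (1-\widehat\psi)^d$. As a linear combination of the first $d$ convolution powers of $\psi$, the function $\phi$ is bounded and vanishes off $B(0,1)$. Moreover,
\[
  |1-\widehat\phi(\xi)| \lesssim \min(1,|\xi|^d) \leq |\xi|^{n/2}.
\]
Let $\phi_t(x) := t^{-d}\phi(x/t)$, and write $\sigma = \sigma*\phi_t + (\sigma - \sigma*\phi_t)$. The first piece satisfies
\[
  |\sigma*\phi_t(x)| \lesssim t^{-d}\sigma(B(x,t)) \lesssim t^{-1}\chi_{S_t(0)}(x),
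\]
which gives the first term. By \eqref{decay}, the Fourier transform $\widehat\sigma(\xi)(1-\widehat\phi(t\xi))$ of the second piece is $O(t^{n/2})$, so Plancherel's theorem gives the second term.
\end{proof}

Bounding the integral by $|G||H|$ and taking $t = (|G||H|)^{1/(d+1)}$ proves \eqref{rwt}.

\subsection{Localization and the choice of scale}

From now on $(E_0,F_0)$ denotes the $\eps$-quasi-extremal pair in Theorem \ref{main}. Partition $\reals^d$ into congruent cubes of diameter $1/10$. Call two cubes linked if some point of one is at distance $1$ from some point of the other. Then $\scriptt(E_0,F_0)$ is the sum of $\scriptt(E_0 \cap Q,F_0 \cap Q')$ over linked pairs $(Q,Q')$. Each cube is linked to $O(1)$ others, so by Cauchy--Schwarz,
\[
  \sum_{Q,Q' \text{ linked}} (|E_0 \cap Q|\,|F_0 \cap Q'|)^{1/2} \lesssim (|E_0||F_0|)^{1/2}.
\]
Hence for some linked pair, the sets $E := E_0 \cap Q$ and $F := F_0 \cap Q'$ have positive measure and satisfy
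\begin{equation}\label{local}
  \frac{\scriptt(E,F)}{(|E||F|)^{1/2}} \gtrsim \frac{\scriptt(E_0,F_0)}{(|E_0||F_0|)^{1/2}}.
\end{equation}
Both $E$ and $F$ have diameter at most $1/10$, and $4/5 \leq |x-y| \leq 6/5$ for all $x \in E$ and $y \in F$.

Define $\delta,K>0$ by
\begin{equation}\label{deltaK}
  \scriptt(E,F) = 4C_0\,\delta^{n/2}(|E||F|)^{1/2}, \qquad |E||F| = K^2\delta^{d+1}.
\end{equation}
Thus $\scriptt(E,F) = 4C_0K\delta^d$. By \eqref{local} and quasi-extremality,
\[
  \delta^n \gtrsim \frac{\scriptt(E_0,F_0)^2}{|E_0||F_0|} \geq \eps^{(d+1)/d}\,\scriptt(E_0,F_0)^{n/d}.
\]
Raising this to the power $d/n$ and using $\scriptt(E_0,F_0) \geq 4C_0K\delta^d$, we obtain
\begin{equation}\label{epsbounds}
  \delta^d \gtrsim \eps^{(d+1)/(d-1)}\,\scriptt(E_0,F_0), \qquad K \lesssim \eps^{-(d+1)/(d-1)}.
\end{equation}
We also record that, because $|x-y| \leq 6/5$,
\begin{equation}\label{square}
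  \big||x-y|^2-1\big| < 3\delta \qquad \text{if } y \in F \text{ and } x \in E \cap S_\delta(y).
\end{equation}

Finally, let
\begin{equation}\label{E1}
  E_1 := \Big\{x \in E : T\chi_F(x) \geq \frac{\scriptt(E,F)}{2|E|}\Big\}.
\end{equation}
Then $\scriptt(E_1,F) \geq \frac12\scriptt(E,F) = 2C_0K\delta^d$. Apply Lemma \ref{thick} to $(E_1,F)$ with $t=\delta$. The last term there is at most $C_0K\delta^d$, so
\begin{equation}\label{dense}
  \int_F |E_1 \cap S_\delta(y)|\,dy \geq K\delta^{d+1} = K^{-1}|E||F|.
\end{equation}
In particular, $K \geq 1$.

\section{The shape of $E$}\label{sec:E}

\begin{prop}\label{plate}
After applying an isometry to all of our sets, we have $-e_d \in F$ and $E \subset B(0,1/2)$, and there are a Borel set $E_* \subset E_1$ and numbers $0 < a_1 \leq \cdots \leq a_n \leq 1$ such that
\begin{gather}
  \label{inplate} E_* \subset \{x \in S_\delta(-e_d) : |x_i| < a_i \text{ for } 1 \leq i \leq n\},\\
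  \label{platesize} |E_*| \gtrsim K^{-1}|E|, \qquad a_1\cdots a_n \lesssim K^d\delta^d/|F|.
\end{gather}
\end{prop}

\begin{proof}
Put $N_y := E_1 \cap S_\delta(y)$, $m := |E|/(2K)$, and $Y := \{y \in F : |N_y| \geq m\}$. By \eqref{dense}, $\int_Y |N_y|\,dy \geq m|F|$. Therefore the set
\[
  \Omega := \{(y,x^0,\ldots,x^n) : y \in Y, \ x^0,\ldots,x^n \in N_y\}
\]
has measure $\int_Y |N_y|^d\,dy \geq m^d|F|$. We give $\Omega$ the uniform probability measure and write $\Ex$ for the expectation.

{\it An average of determinants.} Let $J := |\det(x^0-y,\ldots,x^n-y)|$. Almost every tuple $(x^0,\ldots,x^n) \in E^d$ is affinely independent. For such a tuple, the map
\[
  y \mapsto (|x^0-y|^2,\ldots,|x^n-y|^2)
\]
from $\reals^d$ to $\reals^d$ is at most two-to-one: the differences of its components confine $y$ to a line, and a line meets a sphere at most twice. Its Jacobian has absolute value $2^dJ$. By \eqref{square}, it sends all $y$ with $(y,x^0,\ldots,x^n) \in \Omega$ into one cube of side $6\delta$. So the integral of $J$ over these $y$ is $O(\delta^d)$. Integrating over $E^d$ and dividing by $|\Omega|$, we get
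\[
  \Ex J \lesssim \frac{\delta^d|E|^d}{m^d|F|} \lesssim \frac{K^d\delta^d}{|F|}.
\]

{\it A random parallelepiped.} For a point of $\Omega$, let $\pi$ be the orthogonal projection onto $(x^0-y)^\perp$, and set
\[
  P := \Big\{\sum_{j=1}^n c_j\,\pi(x^j-y) : |c_j| \leq 1\Big\}, \qquad
  E_* := \{x \in N_y : \pi(x-y) \in P\}.
\]
The $n$-dimensional volume of $P$ is $2^nJ/|x^0-y| \sim J$. We claim that $p := |E_*|/|N_y|$ satisfies $\Ex p \geq 1/d$.

To see this, condition on $(y,x^0)$. Then $x^1,\ldots,x^n$ are independent and uniform in $N_y$; draw one more such point $x^{n+1}$. The $n+1$ vectors $\pi(x^j-y)$, $1 \leq j \leq n+1$, lie in an $n$-dimensional space, so they satisfy a nontrivial linear relation. Dividing by a coefficient of largest absolute value shows that one of them is a combination of the others with coefficients in $[-1,1]$. By symmetry, the last vector has this property with probability at least $1/(n+1) = 1/d$. This proves the claim.

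Since $p \leq 1$, the event $p \geq 1/(2d)$ has probability at least $1/(2d)$. It therefore contains a point at which $J \leq 2d\,\Ex J$. Fix such a point. Then
\[
  |E_*| \geq m/(2d), \qquad |P| \lesssim K^d\delta^d/|F|.
\]

{\it Coordinates.} As $|E_*|>0$, the parallelepiped $P$ is the image of $[-1,1]^n$ under a linear isomorphism from $\reals^n$ to $(x^0-y)^\perp$. The same map takes the ball $B(0,d) \subset \reals^n$ to an open ellipsoid which contains $P$ and has volume $\sim |P|$. Apply an isometry after which $y=-e_d$, the vector $x^0-y$ is a positive multiple of $e_d$, and the semi-axes $\ell_1 \leq \cdots \leq \ell_n$ of the ellipsoid point along $e_1,\ldots,e_n$. Then $\pi(x-y) = (x',0)$. Also $|x^0| \leq 1/5$, so $E \subset B(0,1/2)$. The numbers $a_i := \min(\ell_i,1)$ have the required properties.
\end{proof}

\section{The shape of $F$}\label{sec:F}

We keep the coordinates and notation of Proposition \ref{plate}.

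\begin{prop}\label{dual}
Let $0 < \theta \leq 1$, and suppose that $y = z-e_d \in F$ satisfies
\begin{equation}\label{heavy}
  |E_* \cap S_\delta(y)| \geq \theta\,\delta\,a_1\cdots a_n.
\end{equation}
Then
\[
  \big||y|-1\big| \lesssim \theta^{-3}\delta, \qquad
  a_n^2|z|^2 \lesssim \theta^{-3}\delta, \qquad
  a_i|z_i| \lesssim \theta^{-3}\delta \quad (1 \leq i \leq n).
\]
\end{prop}

\begin{proof}
Define $b$ by $2b = |y|^2-1 = |z|^2-2z_d$. For $s \in \reals^n$ with $|s|<1/2$, put
\[
  h(s) := 1-\sqrt{1-|s|^2}, \qquad f(s) := s\cdot z' - z_d\,h(s) - b.
\]
Note that $0 \leq h(s) \leq |s|^2$ and $\partial_n^2h \geq 1$.

Let $x \in E_* \cap S_\delta(y)$. By \eqref{square}, both $|x+e_d|^2$ and $|x-y|^2$ are $1+O(\delta)$. Since $|x|<1/2$, the first of these estimates gives $x_d = -h(x')+O(\delta)$. Together they give
\[
  2(x\cdot z-b) = |x+e_d|^2-|x-y|^2 = O(\delta).
\]
As $|z| \leq 1/10$, it follows that $f(x') = O(\delta)$. Hence, for a suitable $C = C(d)$, the point $x'$ belongs to
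\[
  W := \{s \in \reals^n : |s|<1/2, \ |f(s)| \leq C\delta, \ |s_i|<a_i \text{ for } 1 \leq i \leq n\}.
\]
Since $x'$ determines $x_d$ up to $O(\delta)$, \eqref{heavy} implies $|W| \gtrsim \theta\,a_1\cdots a_n$. By Fubini's theorem, for each $i \leq n$ some line $L_i$ parallel to $e_i$ meets $W$ in a set of length $\gtrsim \theta a_i$. So $W \cap L_i$ contains three points at mutual distances $\gtrsim \theta a_i$.

The second divided difference of $f$ at the three points on $L_n$ is $O(\delta/(\theta a_n)^2)$. By the mean value theorem, it equals the value of $\frac12\partial_n^2f = -\frac12z_d\,\partial_n^2h$ at an intermediate point. Thus
\begin{equation}\label{zd}
  a_n^2|z_d| \lesssim \theta^{-2}\delta.
\end{equation}
Since $h \leq na_n^2$ on $W$, we deduce that
\[
  |s\cdot z'-b| \lesssim \theta^{-2}\delta \qquad \text{for all } s \in W.
\]
Comparing two of the points on $L_i$ gives $a_i|z_i| \lesssim \theta^{-3}\delta$. Evaluating at any one point of $W$ then gives $|b| \lesssim \theta^{-3}\delta$. The remaining two assertions follow from this and \eqref{zd}, because $\big||y|-1\big| \leq 2|b|$, $|z|^2 = 2b+2z_d$, and $a_n \leq 1$.
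\end{proof}

\section{Proof of the main theorem}

\subsection{A lower bound for the incidences}

By \eqref{E1} and \eqref{platesize},
\begin{equation}\label{all}
  \scriptt(E_*,F) \geq \frac{|E_*|}{2|E|}\,\scriptt(E,F) \gtrsim \delta^d.
\end{equation}
Let $c \in (0,1)$ be a small constant, put $\theta := c^2K^{-d-2}$, and let $F_*$ be the set of $y \in F$ that satisfy \eqref{heavy}. Apply Lemma \ref{thick} to $(E_*,F\setminus F_*)$ with $t := cK^{-2}\delta$. Since $t \leq \delta$, we have $S_t(y) \subset S_\delta(y)$. Using \eqref{platesize} and \eqref{deltaK}, we get
\begin{align*}
  \scriptt(E_*,F\setminus F_*)
  &\lesssim t^{-1}\theta\,\delta\,a_1\cdots a_n\,|F| + t^{n/2}(|E||F|)^{1/2}\\
  &\lesssim (c + c^{n/2}K^{1-n})\,\delta^d \lesssim c^{1/2}\delta^d.
\end{align*}
The implicit constants here and in \eqref{all} do not depend on $c$. So we may fix $c = c(d)$ small enough that
\begin{equation}\label{lower}
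  \scriptt(E_*,F_*) \gtrsim \delta^d.
\end{equation}

\subsection{The radii}

Let $C_1 = C_1(d) \geq 1$ be larger than the implicit constants in Proposition \ref{dual}, and define
\[
  \rho := \min(1,\,C_1\theta^{-3}\delta), \qquad
  r_i := \max(a_i,\ \rho^{1/2}a_n,\ \rho).
\]
These radii are admissible: \eqref{ordered} is clear, and \eqref{nondeg} holds because $\rho^{1/2}r_n = \max(\rho^{1/2}a_n,\rho^{3/2}) \leq r_1$. We claim that
\begin{equation}\label{contain}
  E_* \subset \tilde E := E(\bfr;\rho), \qquad F_* \subset \tilde F := F(\bfr;\rho).
\end{equation}

Recall that $|x|<1/2$ on $E$ and $|y+e_d| \leq 1/10$ on $F$. This takes care of the conditions $x_d>-1$ and $y_d<0$. It also proves the whole claim when $\rho=1$, since then every $r_i$ equals $1$. Suppose that $\rho<1$. Then $\delta \leq \rho$ and $a_i \leq r_i$, so \eqref{inplate} gives the first inclusion. For $y \in F_*$, Proposition \ref{dual} gives $y \in S_\rho(0)$ and
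\[
  |y_i| < \min\Big(\frac{\rho}{a_i},\ \frac{\rho^{1/2}}{a_n},\ 1\Big) = \frac{\rho}{r_i}, \qquad 1 \leq i \leq n,
\]
which is the second inclusion.

\subsection{Conclusion of proof}

By \eqref{contain}, \eqref{lower} and \eqref{epsbounds},
\[
  \scriptt(E_0 \cap \tilde E,F_0 \cap \tilde F) \geq \scriptt(E_*,F_*) \gtrsim \delta^d \gtrsim \eps^{(d+1)/(d-1)}\,\scriptt(E_0,F_0).
\]
It remains to bound the measures. From \eqref{lower} and \eqref{rwt} we have $\delta^{d+1} \lesssim |E_*||F_*|$. So Lemma \ref{volume} and \eqref{epsbounds} give
\[
  |\tilde E||\tilde F| \lesssim \rho^{d+1} \lesssim K^{3(d+2)(d+1)}\delta^{d+1} \lesssim \eps^{-A}|E_*||F_*|,
\]
with $A = 3(d+2)(d+1)^2/(d-1)$. Since $|F_*| \leq |\tilde F|$, this yields $|\tilde E| \lesssim \eps^{-A}|E_*| \leq \eps^{-A}|E_0|$. Since $|E_*| \leq |\tilde E|$, it also yields $|\tilde F| \lesssim \eps^{-A}|F_0|$. Undoing the isometry of Proposition \ref{plate} completes the proof of Theorem \ref{main}. \qed

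\end{document}
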